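\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\vare{\varepsilon}
\newcommand\bbox{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newtheorem{thm}{}[section]

\title{Pure pairs in edge-coloured complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour the edges of an $n$-vertex complete graph with $q$ colours, and look for two large disjoint sets of vertices that are joined in a single colour. In general one can only guarantee sets of logarithmic size. Suppose, however, that some finite list of coloured complete graphs is forbidden. Which lists guarantee sets of linear size?

For two colours this was answered by Chudnovsky, Scott, Seymour and Spirkl. We answer it for every $q$: for each ordered pair $(a,b)$ of distinct colours, the list must include a forest with its edges coloured $a$ and its non-edges coloured $b$. Every other finite list fails by a power of $n$. The main step is an induced Ramsey theorem: if a sparse graph has no two linear-sized sets without edges between them, then every $q$-colouring of its edges yields a monochromatic induced copy of any given forest.
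\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and $[q]=\{1,\ldots,q\}$. We call two disjoint sets of vertices {\em anticomplete} if no edge joins them, and {\em complete} if no non-edge joins them. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} proved the following, after earlier work on paths~\cite{paths} and caterpillars~\cite{cats}:

\begin{thm}\label{two}
Let $T$ be a forest. For some $\vare>0$, every graph on $n\ge 2$ vertices that has neither $T$ nor its complement as an induced subgraph has two disjoint sets of at least $\vare n$ vertices that are complete or anticomplete.
\end{thm}

Together with a random construction, this says exactly which finite sets of excluded induced subgraphs force such a pair, that is, give the {\em strong Erd\H{o}s--Hajnal property}. A graph is a complete graph with its edges coloured in two colours. What is the corresponding theorem for more colours?

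Let us say a {\em $q$-colouring} is a complete graph in which each edge has a colour from $[q]$. A $q$-colouring $G$ {\em contains} another, $H$, if some injection from $V(H)$ to $V(G)$ preserves the colour of every edge. It is {\em $\mathcal H$-free} if it contains no member of the set $\mathcal H$. A {\em pure pair} in $G$ is a pair of disjoint sets of vertices such that all edges between them have the same colour, and its {\em size} is the cardinality of the smaller set.

Theorems of this kind need not survive the addition of colours. Erd\H{o}s and Hajnal~\cite{EH} proposed a multicolour form of their conjecture, that excluding one colouring $H$ forces a polynomial-sized set of vertices on which some colour is absent. It holds for the rainbow triangle (Fox, Grinshpun and Pach~\cite{FGP} found the tight bound), but Hajebi~\cite{hajebi} has recently shown that it fails in general, and has determined for which $H$ it holds when $q\ge 4$.

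As far as we know, the multicolour form of \ref{two} has not been settled for any $q\ge 3$, and we settle it here. For distinct colours $a,b$, an {\em $(a,b)$-forest} is a colouring that uses no colours other than $a,b$, and in which the edges of colour $a$ form a forest. We will show:

\begin{thm}\label{main}
Let $q\ge 2$, and let $\mathcal H$ be a finite set of $q$-colourings. The following are equivalent:
\begin{itemize}
\item for some $\vare>0$, every $\mathcal H$-free $q$-colouring with $n\ge 2$ vertices has a pure pair of size at least $\vare n$;
\item for every $c>0$ and all sufficiently large $n$, every $\mathcal H$-free $q$-colouring with $n$ vertices has a pure pair of size at least $n^{1-c}$;
\item for every ordered pair $(a,b)$ of distinct colours, some member of $\mathcal H$ is an $(a,b)$-forest.
\end{itemize}
\end{thm}

Thus nothing lies between linear growth and the loss of a power of $n$. In this respect extra colours behave differently from a vertex order. For ordered graphs, excluding a forest and its complement gives pure pairs of size $n^{1-o(1)}$, by a theorem of Scott, Seymour and Spirkl~\cite{pure6}, but a construction of Fox~\cite{fox} shows that they need not be linear.

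From \ref{main} we obtain polynomial-sized sets on which all colours but one are absent:

\begin{thm}\label{clique}
If $\mathcal H$ satisfies the conditions of \ref{main}, then for some $c>0$, every $\mathcal H$-free $q$-colouring with $n$ vertices has a monochromatic clique with at least $n^c$ vertices.
\end{thm}

The substance of \ref{main} is a Ramsey theorem for sparse graphs:

\begin{thm}\label{ramsey}
For every forest $T$ and integer $q\ge 1$, there exists $\vare>0$ such that the following holds. Let $G$ be a graph with $n\ge 2$ vertices, all of degree less than $\vare n$, in which no two sets of at least $\vare n$ vertices are anticomplete. However the edges of $G$ are coloured with $q$ colours, some induced copy of $T$ in $G$ has all its edges of the same colour.
\end{thm}

The case $q=1$ is the main theorem of~\cite{pure1}. There are three natural ways to try to deduce the general case from known results, and none of them works. First, we could find a very large induced tree in $G$. But if its edges are coloured by the parity of their distance from a root, it has no monochromatic three-edge path. Second, we could apply the case $q=1$ to the red edges alone. But the resulting tree might have blue chords; indeed every two vertices at red distance two might be joined by a blue edge. Third, we could look for an induced subgraph with large average degree and no four-cycle, where monochromatic induced trees are easy to find. But Tomon~\cite{tomon} constructed sparse graphs with no linear anticomplete pair in which all such subgraphs have average degree at most six.

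Our proof does not use the case $q=1$, so it also gives a new and short proof of \ref{two}.

We deduce \ref{main} from a statement about arbitrary colourings:

\begin{thm}\label{palette}
For all $q,t\ge 2$ there exists $\delta>0$ such that the following holds. For every $q$-colouring $G$ with $n\ge 1/\delta$ vertices, there is a nonempty set $P\subseteq[q]$ such that $G$ contains every $t$-vertex colouring with colours in $P$, and either
\begin{itemize}
\item there are two disjoint sets of at least $\delta n$ vertices such that every edge between them has its colour in $P$; or
\item for some $a\in[q]\setminus P$, every forest with at most $t$ vertices appears in $G$ with its edges coloured $a$ and its non-edges coloured from $P$.
\end{itemize}
\end{thm}

This also gives a sufficient condition for a weaker outcome, a linear pair between which some colour is absent. We have not characterized the lists that force that outcome.

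Let us dispose of the easy direction of \ref{main}. Its first statement implies the second, and the second implies the third by the following standard application of Erd\H{o}s's deletion method~\cite{erdos}:

\begin{thm}\label{example}
Let $\mathcal H$ be a finite set of $q$-colourings, and let $a,b$ be distinct colours such that no member of $\mathcal H$ is an $(a,b)$-forest. Then for some $c>0$ and all large $n$, there is an $\mathcal H$-free $q$-colouring with $n$ vertices and no pure pair of size at least $n^{1-c}$.
\end{thm}
\Proof
Choose $g\ge 4$ such that every member of $\mathcal H$ has at most $g$ vertices. Let $c=1/(4g)$, $p=n^{2c-1}$ and $m=\lceil n^{1-c}\rceil$. In the random graph on $2n$ vertices with edge probability $p$, the expected number of cycles of length at most $g$ is at most $g(2np)^g=O(n^{1/2})$. The probability that two $m$-sets are anticomplete is at most $(2n)^{2m}e^{-pm^2}=o(1)$. So, by deleting $n$ vertices, we obtain an $n$-vertex graph of girth more than $g$ in which no two $m$-sets are anticomplete; and no two are complete, since it has no four-cycle. Colour its edges $a$ and its non-edges $b$. Every set of at most $g$ vertices now spans an $(a,b)$-forest, so the colouring is $\mathcal H$-free.~\bbox

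\section{Reducing to a sparse blockade}

Following~\cite{pure1}, a {\em blockade} in a graph is a sequence $(B_1,\ldots,B_K)$ of pairwise disjoint nonempty sets of vertices, its {\em blocks}. Replacing each block by a nonempty subset gives a {\em contraction}. An induced subgraph is {\em rainbow} if its vertices all lie in blocks, no two in the same block. The remaining sections prove:

\begin{thm}\label{blockade}
For every tree $T$ and integer $q\ge 1$, there exist an integer $K\ge 2$ and $0<\vare\le 1$ such that the following holds. Let the edges of a graph $G$ be coloured from $[q]$, and let $(B_1,\ldots,B_K)$ be a blockade in $G$ with all blocks of cardinality $W$. Suppose that for all distinct $i,j$,
\begin{itemize}
\item each vertex of $B_i$ has fewer than $\vare W$ neighbours in $B_j$; and
\item there is an edge between $X,Y$ whenever $X\subseteq B_i$ and $Y\subseteq B_j$ with $|X|,|Y|\ge\vare W$.
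\end{itemize}
Then there is a rainbow induced copy of $T$ with all its edges of the same colour.
\end{thm}

In this section we derive the results of the introduction from it.

\bigskip
\noindent{\bf Proof of \ref{ramsey}, assuming \ref{blockade}.\ \ }
By adding a vertex with one neighbour in each component, we may assume that $T$ is a tree. Let $K,\vare'$ be given by \ref{blockade}, and let $\vare=\vare'/(2K)$. If $\vare n\le 1$ then $G$ has no edges, and two singletons contradict the hypothesis. So $n>2K$. Choose $K$ disjoint sets of cardinality $W=\lfloor n/K\rfloor$. Since $\vare'W\ge\vare n$, we may apply \ref{blockade} to them.~\bbox

For \ref{palette} we need the multicolour form of Szemer\'edi's regularity lemma (see~\cite{KS}). Two disjoint sets $A,B$ in a $q$-colouring form a {\em $\gamma$-regular} pair if, for all $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\gamma|A|$ and $|Y|\ge\gamma|B|$, the density of each colour between $X,Y$ is within $\gamma$ of its density between $A,B$.

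\begin{thm}\label{regularity}
For all integers $q,m\ge 1$ and all $\gamma>0$ there exists $M$ such that every $q$-colouring with $n\ge M$ vertices has $k$ disjoint sets of equal cardinality at least $n/(2M)$, for some $k$ with $m\le k\le M$, among which at most $\gamma k^2$ pairs are not $\gamma$-regular.
\end{thm}

\noindent{\bf Proof of \ref{palette}, assuming \ref{blockade}.\ \ }
Let $T$ be a tree that has every forest with at most $t$ vertices as an induced subgraph, and let $K,\vare$ be given by \ref{blockade}. Let $\ell=\max(K,t)$ and $\eta=\vare/(4qK)$. Choose $R$ such that every $2^q$-colouring with $R$ vertices has a monochromatic clique with $\ell$ vertices. Choose $\gamma>0$ with $\gamma\le 1/(4R)$ and $t\gamma<(\eta/2)^t$. Let $M$ be given by \ref{regularity} with $m=2R$, and let $\delta=\vare/(4M)$.

Apply \ref{regularity} to $G$. By Tur\'an's theorem, at least $k/(1+2\gamma k)\ge R$ of the sets are pairwise $\gamma$-regular. Label each pair of these with the set of colours that have density at least $\eta$ between them. From the choice of $R$, there are pairwise $\gamma$-regular sets $V_1,\ldots,V_\ell$, each of cardinality $s\ge n/(2M)$, such that all pairs have the same label $P$. Since $\eta\le 1/q$, the set $P$ is nonempty.

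\medskip\noindent
(1) {\em $G$ contains every colouring $H$ with vertex set $[t]$ and colours in $P$.}

\medskip\noindent
We choose $v_i\in V_i$ for $i=1,\ldots,t$ in turn. After $i$ choices, for $j>i$, call a vertex of $V_j$ a {\em candidate} if its edges to $v_1,\ldots,v_i$ have the colours that $H$ prescribes. We maintain that each such $V_j$ has at least $(\eta/2)^is$ candidates. When $v_i$ is to be chosen, for each $j>i$, regularity implies that fewer than $\gamma s$ vertices of $V_i$ are joined in the prescribed colour to less than an $\eta/2$ fraction of the candidates in $V_j$. Since $V_i$ has more than $t\gamma s$ candidates, a suitable $v_i$ exists. Hence (1) holds.

\medskip
Let $F$ be the graph on $V(G)$ formed by the edges whose colours are not in $P$. It has at most $q\eta s^2$ edges between any two of $V_1,\ldots,V_K$. So at most $2qK\eta s/\vare=s/2$ vertices of $V_i$ have at least $\vare s/2$ neighbours, in $F$, in some other one of these sets. Choose $B_i\subseteq V_i$ of cardinality $W=\lceil s/2\rceil$ containing none of those vertices. Then $(B_1,\ldots,B_K)$ satisfies the first hypothesis of \ref{blockade} in $F$. If it violates the second, we have the first outcome of \ref{palette}, since $\vare W\ge\delta n$. Otherwise \ref{blockade} gives the second outcome.~\bbox

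\noindent{\bf Proof of \ref{main}, assuming \ref{palette}.\ \ }
By \ref{example}, it remains to show that the third statement implies the first. Choose $t\ge 2$ such that each member of $\mathcal H$ has at most $t$ vertices, and let $\delta$ be as in \ref{palette}. Let $G$ be $\mathcal H$-free, with $n\ge 2$ vertices. If $\delta n\le 1$, two singletons form a pure pair of size at least $\delta n$. Otherwise let $P$ be as in \ref{palette}. If $P$ had two distinct members $a,b$, then $G$ would contain an $(a,b)$-forest from $\mathcal H$; so $P=\{b\}$ for some $b$. The second outcome of \ref{palette} would again give a member of $\mathcal H$. So the first holds, and provides a pure pair of size at least $\delta n$.~\bbox

\noindent{\bf Proof of \ref{clique}, assuming \ref{main}.\ \ }
We use the usual recursion, as in~\cite{APPRS}. Let $\vare\le 1/2$ be as in \ref{main}, and define $d>0$ by $\vare^d=1/2$. For $X\subseteq V(G)$, let $f(X)$ be the product, over all colours $a$, of the largest cardinality of a clique of colour $a$ within $X$. If $(Z_1,Z_2)$ is a pure pair within $X$, then $f(X)\ge f(Z_1)+f(Z_2)$. Since $2(\vare|X|)^d=|X|^d$, induction gives $f(X)\ge |X|^d$ for all nonempty $X$. So we may take $c=d/q$.~\bbox

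\section{Expanding blockades}

Throughout this section and the next, $q,t,K$ are positive integers, and $G$ is a graph with its edges coloured from $[q]$. A {\em pattern} is a pair $(J,a)$, where $a\in[q]$ and $J$ is a tree with $V(J)\subseteq[K]$ and $|V(J)|\le t$. Let $\mathcal C=(C_1,\ldots,C_K)$ be a blockade. A {\em copy} of $(J,a)$ in $\mathcal C$ is a map $\phi$ on $V(J)$ such that
\begin{itemize}
\item $\phi(i)\in C_i$ for each $i\in V(J)$;
\item if $ij\in E(J)$, then $\phi(i)\phi(j)$ is an edge of colour $a$; and
\item if $i,j$ are distinct and nonadjacent in $J$, then $\phi(i),\phi(j)$ are nonadjacent in $G$.
\end{itemize}
A pattern is {\em present} in $\mathcal C$ if it has a copy in $\mathcal C$.

Let $r\in V(J)$, and let $Y$ be a subset of the union of the blocks $C_i$ with $i\in V(J)\setminus\{r\}$. We say that $Y$ {\em obstructs} a vertex $x\in C_r$, for the triple $(J,a,r)$, if every copy $\phi$ of $(J,a)$ in $\mathcal C$ with $\phi(r)=x$ uses a vertex of $Y$. For $0<\theta\le 1$ and $w>0$, we say $\mathcal C$ is {\em $(\theta,w)$-expanding} if
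\begin{itemize}
\item $w/2\le|C_i|\le w$ for each $i$; and
\item for every pattern $(J,a)$ present in $\mathcal C$ and every $r\in V(J)$, each set $Y$ as above with $|Y|\le w/4$ obstructs at most $\theta|Y|$ vertices of $C_r$.
\end{itemize}
In particular, taking $Y=\emptyset$, every vertex of $C_r$ belongs to a copy of $(J,a)$.

We can make any blockade expanding at the cost of a constant factor. The proof has two steps. The first is the ``support-invariance'' of Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1}. The second accumulates sets that fail to expand, and observes that their union must stay small. Scott, Seymour and Spirkl~\cite[Section 3]{pure7} use this device for the edges between two blocks; we apply it to copies of a whole tree.

\begin{thm}\label{expand}
For all $q,t,K\ge 1$ and $0<\theta\le 1$ there exists $0<\delta\le 1$ such that every blockade with $K$ blocks, each of cardinality $W$, has a $(\theta,w)$-expanding contraction for some $w\ge\delta W$.
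\end{thm}
\Proof
Let $N$ be the number of patterns, let $\kappa=\theta/(8tN)$, and let $\delta=\kappa^N$.

\medskip\noindent
(1) {\em There is a contraction $\mathcal A=(A_1,\ldots,A_K)$, with all blocks of the same cardinality $w\ge\delta W$, such that every pattern present in $\mathcal A$ is present in every contraction of $\mathcal A$ whose blocks all have cardinality at least $\kappa w$.}

\medskip\noindent
Start with the given blockade. If the current blockade has blocks of cardinality $w$ and lacks this property, pass to a contraction with blocks of cardinality $\lceil\kappa w\rceil$ in which fewer patterns are present. This can happen at most $N$ times, and (1) follows.

\medskip
Now set $\mathcal C=\mathcal A$, and repeat the following step for as long as possible. Suppose that for some triple $\tau=(J,a,r)$, with $(J,a)$ present in $\mathcal A$ and $r\in V(J)$, a set $Y$ with $|Y|\le w/4$ obstructs more than $\theta|Y|$ vertices in the current blockade $\mathcal C$. Delete these obstructed vertices from $C_r$, and call this a {\em $\tau$-step}. There are at most $tN$ triples $\tau$.

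\medskip\noindent
(2) {\em For each $\tau$, the $\tau$-steps delete fewer than $\kappa w$ vertices altogether.}

\medskip\noindent
If not, stop at the first moment when, for some $\tau=(J,a,r)$, the set $X\subseteq A_r$ of vertices deleted by $\tau$-steps has cardinality at least $\kappa w$. Let $Z$ be the union of the sets $Y$ used in these steps. The last of these sets has cardinality at most $w/4$. The earlier ones have total cardinality less than $\kappa w/\theta\le w/8$, because the earlier $\tau$-steps deleted fewer than $\kappa w$ vertices. So $|Z|\le 3w/8$.

For $i\ne r$, at most $tN\kappa w\le w/8$ vertices have been deleted from $A_i$, and so $|C_i\setminus Z|\ge w/2\ge\kappa w$. By (1), there is a copy $\phi$ of $(J,a)$ with $\phi(r)\in X$ and with $\phi(i)\in C_i\setminus Z$ for each $i\in V(J)\setminus\{r\}$. Consider the $\tau$-step that deleted $\phi(r)$. Just before that step no vertex of $\phi$ had been deleted, and $\phi$ avoids the set $Y$ used in the step. So $\phi(r)$ was not obstructed, a contradiction. Hence (2) holds.

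\medskip
Each step deletes a vertex, so the process ends, and by (2) each block retains at least $7w/8$ vertices. Every pattern present in the final blockade is present in $\mathcal A$, so the final blockade is $(\theta,w)$-expanding.~\bbox

We will need to choose a copy through every vertex of a block, without using heavy vertices too often.

\begin{thm}\label{weights}
Let $(J,a)$ be present in a $(\theta,w)$-expanding blockade $(C_1,\ldots,C_K)$, and let $r\in V(J)$. Let $f$ be a function from $U=\bigcup_{i\in V(J)}C_i$ to the nonnegative integers. Then for each $x\in C_r$ we can choose a copy $\phi_x$ of $(J,a)$ with $\phi_x(r)=x$, in such a way that
$$\sum_{x\in C_r}\ \sum_{i\in V(J)}f(\phi_x(i))\le 4t\sum_{z\in U}f(z).$$
\end{thm}
\Proof
Every set $Y\subseteq U\setminus C_r$ obstructs at most $4|Y|$ vertices. For $|Y|\le w/4$ this holds because $\theta\le 1$, and otherwise because $|C_r|\le w$.

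For each $x\in C_r$, choose a copy $\phi_x$ with $\phi_x(r)=x$ that minimizes the largest value of $f$ on its vertices other than $x$. Let $m(x)$ be this value, with $m(x)=0$ if $J$ has only one vertex. For each integer $s\ge 1$, let $Y_s$ be the set of $z\in U\setminus C_r$ with $f(z)\ge s$. If $m(x)\ge s$ then $Y_s$ obstructs $x$. Consequently
$$\sum_{x\in C_r}m(x)=\sum_{s\ge 1}|\{x:m(x)\ge s\}|\le 4\sum_{s\ge 1}|Y_s|=4\sum_{z\in U\setminus C_r}f(z).$$
The result follows, since the sum of $f$ over the vertices of $\phi_x$ is at most $f(x)+t\,m(x)$.~\bbox

\section{Adding an edge}

In this section $\mathcal C=(C_1,\ldots,C_K)$ is a $(\theta,w)$-expanding blockade, and ``present'' means present in $\mathcal C$. For distinct $i,j$, let $e(i,j)$ be the number of edges between $C_i,C_j$, and let $e_a(i,j)$ be the number of them that have colour $a$.

We give two ways to make larger present patterns. The first adds a leaf, and works provided that the pair of blocks supplying the new edge is not far sparser than the pairs that might supply chords.

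\begin{thm}\label{leaf}
Let $(J,a)$ be present, with $|V(J)|<t$. Let $p\in V(J)$ and $v\in[K]\setminus V(J)$, and suppose that each vertex of $C_v$ has at most $w/(4t)$ neighbours in each other block. If
$$e_a(v,p)>\theta\sum_{i\in V(J)\setminus\{p\}}e(v,i),$$
then $(J^+,a)$ is present, where $J^+$ is obtained from $J$ by adding the vertex $v$ and the edge $vp$.
\end{thm}
\Proof
For $x\in C_v$, let $Y_x$ be the set of its neighbours in the blocks $C_i$ with $i\in V(J)\setminus\{p\}$. Thus $|Y_x|\le w/4$. By averaging, some $x\in C_v$ is joined in colour $a$ to more than $\theta|Y_x|$ vertices of $C_p$. One of these, $y$ say, is not obstructed by $Y_x$. Take a copy $\phi$ of $(J,a)$ that avoids $Y_x$ and has $\phi(p)=y$, and extend it by setting $\phi(v)=x$.~\bbox

The second joins two trees, and works provided that the pair supplying the new edge is much denser than the pairs that might supply chords.

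\begin{thm}\label{join}
Let $(J,a)$ and $(J',a)$ be present, where $J,J'$ are vertex-disjoint and have at most $t$ vertices in total. Let $u\in V(J)$ and $v\in V(J')$, and let $Q=(V(J)\times V(J'))\setminus\{(u,v)\}$. If
$$e_a(u,v)>16t^2\sum_{(i,j)\in Q}e(i,j),$$
then $(J^+,a)$ is present, where $J^+$ is obtained from $J\cup J'$ by adding the edge $uv$.
\end{thm}
\Proof
Let $S=\sum_{(i,j)\in Q}e(i,j)$. For $i\in V(J)$ and $z\in C_i$, let $f(z)$ be the number of neighbours of $z$ in the blocks $C_j$ with $(i,j)\in Q$. The values of $f$ sum to $S$. Choose copies $\phi_x\;(x\in C_u)$ of $(J,a)$ by applying \ref{weights} to $f$, with $r=u$.

For $j\in V(J')$ and $z\in C_j$, let $f'(z)$ be the number of pairs $(x,i)$ such that $x\in C_u$, $(i,j)\in Q$, and $\phi_x(i)$ is adjacent to $z$. The values of $f'$ sum to
$$\sum_{x\in C_u}\ \sum_{i\in V(J)}f(\phi_x(i))\le 4tS.$$
Choose copies $\psi_y\;(y\in C_v)$ of $(J',a)$ by applying \ref{weights} to $f'$, with $r=v$.

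Call $(x,y)\in C_u\times C_v$ {\em spoiled} if $\phi_x(i),\psi_y(j)$ are adjacent for some $(i,j)\in Q$. The number of spoiled pairs is at most
$$\sum_{y\in C_v}\ \sum_{j\in V(J')}f'(\psi_y(j))\le 16t^2S<e_a(u,v).$$
So there is an edge $xy$ of colour $a$ with $(x,y)$ unspoiled, and then $\phi_x$ and $\psi_y$ together form a copy of $(J^+,a)$.~\bbox

\section{The proof of \ref{blockade}}

We finish by applying Ramsey's theorem to the numbers $e(i,j)$. In~\cite{pure6,pure7}, Ramsey's theorem is used to make the densities between blocks agree to within a small power of the number of vertices. We can only afford a constant factor, and to that accuracy the densities need not agree. Instead we make the comparisons between them uniform, and show that whichever way the comparisons fall, one of \ref{leaf} and \ref{join} can build every tree.

\bigskip
\noindent{\bf Proof of \ref{blockade}.\ \ }
We may assume that $T$ has $t\ge 2$ vertices. Let $\Lambda=16qt^4$ and $\theta=1/(qt\Lambda)$. For positive numbers $x,y$, write $x\gg y$ if $x>\Lambda y$, and $x\approx y$ if neither $x\gg y$ nor $y\gg x$. Let $K$ be large enough for the application of Ramsey's theorem below; this depends only on $q$ and $t$. Let $\delta$ be as in \ref{expand}, and let $\vare=\delta/(4t)$.

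Let $(B_1,\ldots,B_K)$ be as in \ref{blockade}, and let $(C_1,\ldots,C_K)$ be a $(\theta,w)$-expanding contraction of it with $w\ge\delta W$. We use the notation of the previous section. Since $\vare W\le w/(4t)$, the degree hypothesis of \ref{leaf} holds. Since $|C_i|\ge w/2\ge\vare W$ for each $i$, all the numbers $e(i,j)$ are positive.

By Ramsey's theorem for hypergraphs, there exist $I\subseteq[K]$ with $|I|=t+1$, and a colour $a$, such that:
\begin{itemize}
\item $e_a(i,j)\ge e(i,j)/q$ for all distinct $i,j\in I$;
\item writing $\alpha=e(i,j)$, $\beta=e(j,k)$ and $\gamma=e(i,k)$, the relations $\le$ and $\gg$ that hold among $\alpha,\beta,\gamma$ are the same for all $i<j<k$ in $I$; and
\item for trees $J$ with $V(J)\subseteq I$ and $|V(J)|\le t$, whether $(J,a)$ is present depends only on the isomorphism type of $J$ as an ordered tree.
\end{itemize}
(We are classifying subsets of $[K]$ of cardinality at most $t+1$, and the number of classes depends only on $q$ and $t$. The last condition is the ``support-uniformity'' of~\cite{pure1}.)

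Say an ordered tree with at most $t$ vertices is {\em good} if it gives a present pattern of colour $a$ when its vertices are placed in $I$ in their order. The choice of placement does not matter. The one-vertex tree is good, and we must show that some ordering of $T$ is good. From now on, all trees have at most $t$ vertices, and have been placed in $I$.

\medskip\noindent
(1) {\em Let $v$ be a leaf of $J$, with neighbour $p$. If $J\setminus v$ is good, and $e(v,i)\le\Lambda e(v,p)$ for all $i\in V(J)\setminus\{v\}$, then $J$ is good.}

\medskip\noindent
The right side of the inequality in \ref{leaf} is less than $\theta t\Lambda e(v,p)=e(v,p)/q\le e_a(v,p)$. So (1) follows from \ref{leaf}.

\medskip\noindent
(2) {\em Let $uv$ be an edge of $J$, and let $J_u,J_v$ be the components containing $u,v$ after it is deleted. If $J_u,J_v$ are good, and $e(u,v)\gg e(i,j)$ for all $(i,j)\in V(J_u)\times V(J_v)$ other than $(u,v)$, then $J$ is good.}

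\medskip\noindent
The right side of the inequality in \ref{join} is less than $16t^4e(u,v)/\Lambda=e(u,v)/q\le e_a(u,v)$. So (2) follows from \ref{join}.

\medskip
We now go through the possible relations among $\alpha,\beta,\gamma$. Reversing the order of $I$ exchanges $\alpha$ and $\beta$, and we use this symmetry freely.

\medskip\noindent
(3) {\em If $\alpha\approx\gamma$ or $\beta\approx\gamma$, then every tree has a good ordering.}

\medskip\noindent
We may assume that $\beta\approx\gamma$. We use induction on the number of vertices. Let $v$ be a leaf with neighbour $p$, take a good ordering of the rest of the tree, and put $v$ last. Then $e(v,i)\approx e(v,p)$ for every other vertex $i$, and (1) applies. Hence (3) holds.

\medskip\noindent
(4) {\em If $\alpha\gg\gamma$ and $\beta\gg\gamma$, then every tree has a good ordering.}

\medskip\noindent
We may assume that $\alpha\le\beta$. Argue as in (3), but insert $v$ immediately before $p$. Every other vertex $i$ satisfies $i>p$ or $i<v$. In the first case the triple $v<p<i$ gives $e(v,i)\le e(v,p)$, because $\gamma\le\alpha$. In the second the triple $i<v<p$ gives the same inequality, because $\alpha\le\beta$. Again (1) applies, and (4) holds.

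\medskip\noindent
(5) {\em If $\beta\gg\gamma\gg\alpha$ or $\alpha\gg\gamma\gg\beta$, then every tree has a good ordering.}

\medskip\noindent
We may assume the first. Then for $i<j$, moving either end to the right (keeping $i<j$) multiplies $e(i,j)$ by more than $\Lambda$. We show by induction on the number of vertices that, for every tree $J$ and every $v\in V(J)$, there is a good ordering with $v$ last. Let $u$ be a neighbour of $v$. Take a good ordering of $J_u$ with $u$ last, followed by a good ordering of $J_v$ with $v$ last. For $i\in V(J_u)$ and $j\in V(J_v)$ we have $i\le u<j\le v$, and so $e(u,v)\gg e(i,j)$ unless $(i,j)=(u,v)$. Thus (2) applies, and (5) holds.

\medskip\noindent
(6) {\em If $\gamma\gg\alpha$ and $\gamma\gg\beta$, then every tree has a good ordering.}

\medskip\noindent
Now moving either end away from the other multiplies $e(i,j)$ by more than $\Lambda$. We show by induction that every vertex of every tree $J$ is first in some good ordering, and last in some good ordering. Let $uv$ be an edge of $J$. Take a good ordering of $J_u$ with $u$ first, followed by a good ordering of $J_v$ with $v$ last. For $i\in V(J_u)$ and $j\in V(J_v)$ we have $u\le i<j\le v$, and so $e(u,v)\gg e(i,j)$ unless $(i,j)=(u,v)$. By (2), this is a good ordering of $J$ with $u$ first and $v$ last. Since either end of any edge can play the role of $u$, the induction is complete, and (6) holds.

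\medskip
The hypotheses of (3)--(6) cover all possibilities. So $T$ has a good ordering, and a copy of the corresponding pattern is a rainbow induced copy of $T$ with every edge of colour $a$.~\bbox

\end{document}
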